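\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EP}{Erd\H{o}s-P\'osa}

\title{Packing directed circuits beyond parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Odd directed cycles have the half-integral \EP\ property, and Gorsky, Kawarabayashi, Kreutzer, and Wiederrecht (STOC 2024) proved that even directed cycles have the quarter-integral one.
In undirected graphs the half-integral property holds for every residue and every modulus.
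We show that in digraphs this duality breaks down once the modulus exceeds two, with at most two exceptions.

Let $m\geq3$ and $0\leq\ell<m$, where $(\ell,m)$ is neither $(0,3)$ nor $(0,4)$.
For every $k$ we construct a subcubic digraph with $\mathcal{O}(mk^{12})$ vertices in which any $k$ directed cycles of length $\ell$ modulo $m$ share an edge, although no $k$ vertices meet all such cycles.
Hence no bound on the congestion restores the \EP\ property, and the fractional version fails as well.
The main case is $\ell=0$: the theorem on even directed cycles has no analogue for lengths divisible by $m$ when $m\geq5$.
We also determine exactly which sets of non-zero residues have the fractional \EP\ property.
The pairs $(0,3)$ and $(0,4)$ remain open.
\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'osa \cite{EP} proved that a graph without $k$ disjoint cycles has a small set of vertices meeting all its cycles.
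A classical test of this duality is to prescribe the length of the cycles modulo an integer $m$.
Thomassen \cite{Tho88} showed that the duality survives for cycles of length divisible by $m$.
It fails for odd cycles, but Reed \cite{Reed} recovered it by allowing every vertex to lie in two cycles of the packing.
Dejter and Neumann-Lara \cite{DNL} asked what happens for general residues.
For undirected graphs the answer is now complete.
The residues with the integral property are known \cite{GHKOY}, and \emph{every} residue has the half-integral property \cite{GHKKO}.

We study the same question for directed cycles, or \emph{dicycles}.
Fix a type of dicycle.
A \emph{$\frac1c$-integral packing} is a family of such dicycles in which no vertex is used more than $c$ times.
A \emph{fractional cover} gives non-negative weights to the vertices so that each such dicycle has weight at least one.
Let $\tau$ be the least size of a vertex set meeting all these dicycles.
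They have the \emph{$\frac1c$-integral \EP\ property} if $\tau$ is bounded by a function of the largest size of a $\frac1c$-integral packing.
They have the \emph{fractional \EP\ property} if $\tau$ is bounded by a function of the least total weight $\tau^*$ of a fractional cover.
A $\frac1c$-integral packing has at most $c\tau^*$ members, so the fractional property is the weakest of all.

\paragraph{Digraphs}
Reed, Robertson, Seymour, and Thomas \cite{RRST} proved the integral property for all dicycles.
Kawarabayashi, Kreutzer, Kwon, and Xie \cite{KKKX} proved the half-integral property for odd dicycles.
Gorsky, Kawarabayashi, Kreutzer, and Wiederrecht \cite{GKKW} proved the quarter-integral property for even dicycles by means of a structure theorem; see also \cite{Gor}.
Thus for $m\leq 2$ digraphs behave like graphs, up to a constant in the congestion.

\paragraph{Larger moduli}
To our knowledge, no residue with $m\geq3$ has been decided, for any congestion $c\geq 2$.
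Finding a dicycle of a given non-zero residue modulo $m\geq3$ is $\mathsf{NP}$-complete \cite{APY}, while the complexity for residue zero is open \cite{HST,Ama}.
The closest negative result we know is due to Gorsky, Hendrey, and Huynh \cite{GHH}.
They show that undirected cycles whose lengths lie in an infinite set of lower density zero fail the $\frac1c$-integral property for every $c$.
This does not apply to residue classes.

\paragraph{Our result}
We decide all pairs $(\ell,m)$ but two.

\begin{theorem}\label{thm:main}
Let $m\geq3$ and $0\leq\ell<m$ with $(\ell,m)\notin\{(0,3),(0,4)\}$.
For every $k\geq1$ there is a digraph of maximum degree three with $\mathcal{O}(mk^{12})$ vertices in which
\begin{enumerate}
\item any $k$ dicycles of length $\ell$ modulo $m$ have an edge in common,
\item the dicycles of length $\ell$ modulo $m$ have a fractional cover of total weight at most $2$, and
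\item no set of $k$ vertices meets all dicycles of length $\ell$ modulo $m$.
\end{enumerate}
\end{theorem}

So the edge versions of the properties fail too, and the ratio $\tau/\tau^*$ can be polynomial in the number of vertices.
With the results of \cite{RRST,KKKX,GKKW} quoted above we obtain the following.

\begin{corollary}
Let $0\leq \ell<m$ and $(\ell,m)\notin\{(0,3),(0,4)\}$.
If $m\leq2$, then dicycles of length $\ell$ modulo $m$ have the quarter-integral \EP\ property.
If $m\geq3$, they do not even have the fractional \EP\ property.
\end{corollary}

For sets of residues that avoid zero we get a classification without exceptions.
Its dividing line is the one that Hemaspaandra, Spakowski, and Thakur \cite{HST} found for the complexity of detecting such a dicycle.

\begin{theorem}\label{thm:sets}
Let $A\subseteq\Z_m\setminus\{0\}$.
The dicycles whose length modulo $m$ lies in $A$ have the fractional \EP\ property if and only if $\Z_m\setminus A$ is a subgroup of $\Z_m$.
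\end{theorem}

Our construction says nothing about the two remaining pairs.

\begin{question}
Do dicycles of length divisible by $3$, or by $4$, have the fractional \EP\ property?
\end{question}

\subsection{Challenges for the zero residue}

Think of lengths as edge labels in $\Z_m$.
If $\ell\neq0$, almost all edges may be labelled zero, and only the dicycles through a few special places need attention.
If $\ell=0$, \emph{every} dicycle needs attention, and dicycles of value zero are hard to avoid.
They occur in every large complete digraph \cite{AK}.
They also tend to occur when a path jumps over many concentric dicycles, because a dicycle through the jump can wind around any number of times.
For $m=2$, such jumps are a main source of even dicycles in \cite{GKKW}.

A counterexample needs vertices that are shared by many different routes.
The obvious way to attach such a vertex creates exactly these jumps, so we have to share vertices in another way.

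\subsection{Our approach}

All our results come from one family of digraphs.

\begin{theorem}\label{thm:construction}
For every $k\geq1$ there are a digraph $D$ with $\mathcal{O}(k^{12})$ vertices and edges, a weighting $\omega\colon E(D)\to\Z$, and disjoint sets $S,T,Z\subseteq V(D)$ with $|Z|=k^2+1$ such that the following hold.
\begin{enumerate}
\item Every dicycle $C$ has at most one vertex in $S$ and at most one vertex in $T$, and
\[
\omega(C)\in\begin{cases}
\{-3,-1,1,2,3\}&\text{if $C$ meets neither $S$ nor $T$,}\\
\{1,2\}&\text{if $C$ meets exactly one of $S$ and $T$,}\\
\{1\}&\text{if $C$ meets both $S$ and $T$.}
\end{cases}
\]
\item Every dicycle that meets both $S$ and $T$ contains all but at most $k$ vertices of $Z$.
\item For every set $W$ of at most $k$ vertices, some dicycle of $D-W$ meets both $S$ and $T$.
\end{enumerate}
\end{theorem}

\paragraph{A wide channel for a single round trip.}
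The digraph is a long row of \emph{cells}, with $S$ in the first cell and $T$ in the last.
A cell is a directed torus grid cut open along its diagonal.
It contains many disjoint paths from left to right, and many from right to left.
Nevertheless a dicycle can cross it only once in each direction, and must use the same lane both times.
So a dicycle from $S$ to $T$ and back carries a \emph{state} along the row.

\paragraph{Sharing a vertex.}
We make several adjacent lanes share a vertex by pinching their forward paths together.
This is a planar operation and creates no jump.
The backward path still remembers the state, except that the state may now drift in one direction.

\paragraph{One swap at a time.}
To pinch arbitrary sets of states we have to permute the lanes.
We exchange only two neighbouring lanes between any two cells.
A dicycle that passes such a place gains nothing from the crossings.
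Only at its two ends can it use them to wind, and there by a bounded amount.
This keeps the weight of every dicycle in a fixed finite set, although the number of crossings is unbounded.

\paragraph{A counter.}
Finally, the state counts how many vertices of $Z$ the dicycle has skipped, and we arrange that drifting can only increase this count.

\medskip
Several ingredients have precedents.
Two oppositely directed paths obstruct each other in the switches of Fortune, Hopcroft, and Wyllie \cite{FHW}, and Thomassen \cite{Tho91} showed that high connectivity does not force a dicycle through two given vertices.
Carrying a large value through grid-like gadgets is familiar from hardness proofs such as that of Slivkins \cite{Sli}.
A single cell resembles the cylindrical examples in \cite{KKKX,GKKW}.
Splitting a non-zero residue between two places is the idea behind the hardness result of \cite{APY}.

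\subsection{From the construction to the main theorem}\label{sec:deduce}

Let $D,\omega,S,T,Z$ be as in Theorem~\ref{thm:construction}, and let $g,\alpha,\beta$ be elements of an abelian group.
Label each edge $e$ with $\omega(e)g$.
Add $\alpha$ to the label if the head of $e$ is in $S$, and $\beta$ if it is in $T$.
The \emph{value} of a dicycle is the sum of its labels.
Dicycles that meet both $S$ and $T$ have value $g+\alpha+\beta$, and all others have their value in
\begin{equation}\label{eq:values}
\{-3g,\,-g,\,g,\,2g,\,3g,\ \alpha+g,\,\alpha+2g,\ \beta+g,\,\beta+2g\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:construction}]
We work in $\Z_m$.
If $\ell\neq0$, let $g=0$, choose $\alpha\notin\{0,\ell\}$, and let $\beta=\ell-\alpha$.
Then \eqref{eq:values} equals $\{0,\alpha,\beta\}$, which does not contain $\ell$.
If $\ell=0$, then $m\geq5$ and we let $g=1$, $\alpha=2$, and $\beta=-3$.
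Then \eqref{eq:values} equals $\{-3,-2,-1,1,2,3,4\}$, which does not contain $0$.
In both cases $g+\alpha+\beta=\ell$.
So the dicycles of value $\ell$ are exactly those that meet both $S$ and $T$.

Replace each vertex $v$ by a directed path with a distinguished edge $e_v$, and label its edges zero.
Attach the incoming edges of $v$ to distinct vertices before $e_v$, and the outgoing edges to distinct vertices after $e_v$.
Then replace every edge by a path whose length lies in $\{1,\dots,m\}$ and is congruent to its label.
The result has maximum degree three and $\mathcal{O}(mk^{12})$ vertices.
Its dicycles correspond bijectively to those of $D$, with values turning into lengths modulo $m$.

A dicycle of length $\ell$ modulo $m$ misses at most $k$ of the $k^2+1$ paths that replace the edges $e_z$ with $z\in Z$.
This gives i).
Weight $1/(k^2+1-k)$ on one vertex of each of these paths gives ii).
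For iii), charge each vertex of the new digraph to the vertex of $D$ it arose from, or to an end of the edge of $D$ it subdivides, and apply Theorem~\ref{thm:construction}~iii).
\end{proof}

The same choice of labels shows that zero-sum dicycles fail the fractional property over every abelian group with an element of order at least five.
Taking $g=\alpha=0$ and $\beta=1$ in $\Z_2$ shows that odd dicycles through a prescribed vertex set fail it too, and so do dicycles through two prescribed sets.
The undirected versions of the last two have the half-integral property \cite{KK,HJW}.

\subsection{The structure of the paper}

Section~\ref{sec:notation} defines cells and channels.
Section~\ref{sec:cell} describes how a dicycle meets a cell, and Section~\ref{sec:weigh} determines the weights of all dicycles in a channel.
In Section~\ref{sec:count} we build the counter and prove Theorem~\ref{thm:construction}.
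Theorem~\ref{thm:sets} is proved in Section~\ref{sec:sets}.

\section{Notation, cells, and channels}\label{sec:notation}

We write $[a,b]$ for the set of integers from $a$ to $b$, and put $[b]=[1,b]$ and $(a)_+=\max\{a,0\}$.
All paths are directed.

\subsection{The bracket rule}

\begin{definition}[Arcs]
Consider a finite linearly ordered set in which half of the elements are \emph{opening} and half are \emph{closing}.
Match them like brackets, as far as possible, and call the resulting pairs \emph{short arcs}.
What remains is a block of closing elements followed by a block of opening elements.
Pair the first remaining element with the last, the second with the second last, and so on.
These pairs are the \emph{long arcs}.
We say that this pairing follows the \emph{bracket rule}.
\end{definition}

\begin{observation}\label{obs:brackets}
\leavevmode
\begin{enumerate}
\item The number of long arcs is the largest excess of closing over opening elements in an initial segment, possibly the empty one.
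\item Short and long arcs are preserved if we reverse the order and exchange opening with closing.
\item The pairing depends only on the cyclic order.
An opening element that is immediately followed by a closing element in the cyclic order is paired with it.
\item If a final segment with $a$ opening and $b$ closing elements is moved to the front, then the number of long arcs decreases by $a-b$.
\end{enumerate}
\end{observation}
\begin{proof}
The first two items are immediate.
For iii), the pairing is obtained by repeatedly pairing and removing an opening element and a closing element that follows it immediately in the cyclic order.
For iv), let each arc run forward around the circle from its opening to its closing element.
The long arcs are those that pass the gap between the last and the first element.
The number of arcs over a gap rises by one at each opening element and drops by one at each closing element.
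\end{proof}

\subsection{Cells}

\begin{definition}[Cell]
Let $q\geq3$.
The \emph{cell of width $q$} is the union of the following paths for $v\in[q]$:
\begin{align*}
\text{\emph{row} $v$:}\quad& s_v,\ (v,v+1),\dots,(v,q),\ x_v,\ (v,1),\dots,(v,v-1),\ t_v,\\
\text{\emph{column} $v$:}\quad& s'_v,\ (v+1,v),\dots,(q,v),\ y_v,\ (1,v),\dots,(v-1,v),\ t'_v.
\end{align*}
Row $v$ and column $v$ are disjoint and together form \emph{lane} $v$.
The vertices $s_v,s'_v$ are \emph{entries}, and $t_v,t'_v$ are \emph{exits}.
They are divided into the \emph{left ports} and the \emph{right ports}, ordered respectively by
\[
t'_1<s_1<t'_2<s_2<\dots<t'_q<s_q
\qquad\text{and}\qquad
t_1<s'_1<t_2<s'_2<\dots<t_q<s'_q .
\]
For $j\in[2,q-1]$, we \emph{pinch} the lanes $1,\dots,j$ by identifying $x_1,\dots,x_j$ into a single \emph{pinch vertex}.
\end{definition}

The \emph{left half} of an unpinched cell is induced by the left ports, all $x_v$ and $y_v$, and all $(a,c)$ with $a<c$.
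The \emph{right half} is induced by the right ports, all $x_v$ and $y_v$, and all $(a,c)$ with $a>c$.
Every edge lies in exactly one half.
Exchanging rows with columns turns one half into the other.

Draw $(a,c)$ at the point $(a,c)$, $y_c$ at $(0,c)$, $x_a$ at $(a,q+1)$, $t'_c$ at $(c-\frac13,c)$, and $s_a$ at $(a,a+\frac13)$.
This gives a plane drawing of the left half in a triangle, whose boundary carries the vertices
\begin{equation}\label{eq:boundary}
y_1,\dots,y_q,\ x_1,\dots,x_q,\ s_q,t'_q,\dots,s_1,t'_1
\end{equation}
in this cyclic order.
Neither coordinate decreases along an edge.
Hence in the left half
\begin{equation}\label{eq:monotone}
\text{$y_c$ reaches $t'_{b}$ only if $c\leq b$,}\quad
\text{$s_a$ reaches $x_{b}$ only if $a\leq b$,}\quad
\text{$s_a$ reaches $t'_c$ only if $a<c$.}
\end{equation}

\subsection{Channels}

\begin{definition}[Channel]
Let $Q$ be a set of $q$ \emph{states} and let $N\geq4$ be even.
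A \emph{channel} consists of disjoint cells of width $q$, numbered $1,\dots,N$, and of \emph{junctions} numbered $1,\dots,N-1$.
In each cell the lanes are assigned bijectively to the states.

If a state has lane $v$ in cell $h$ and lane $v^*$ in cell $h+1$, then junction $h$ contains two edges for this state.
The \emph{forward edge} goes from $t_v$ in cell $h$ to $s_{v^*}$ in cell $h+1$.
The \emph{backward edge} goes from $t'_{v^*}$ in cell $h+1$ to $s'_v$ in cell $h$.
Each junction is of one of two kinds.
It is \emph{plain} if $v^*=q+1-v$ for all $v$.
It is a \emph{swap at $u$}, where $u\in[2,q]$, if the same holds except that the values of $(u-1)^*$ and $u^*$ are exchanged.

Cell $h$ may be pinched only if $h$ is even and $h\in[4,N-2]$.
Junction $h$ may be a swap only if $h$ is even and cell $h$ is not pinched.
\end{definition}

So both cells next to a swap are unpinched, and every junction is next to at least one unpinched cell.
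We also allow junction edges to be deleted.
This only destroys dicycles, so we ignore it until Section~\ref{sec:count}.

\begin{definition}[Weights]
In every cell, the edge entering each $y_v$ has weight $2$, and all other edges have weight $0$.
In junction $h$, the two edges of the state with lane $v$ in cell $h$ have the following weights.
\[
\begin{array}{l|cc}
&\text{forward}&\text{backward}\\\hline
h\text{ odd}&0&-3\\
h\text{ even, plain}&0&-1\\
h\text{ even, swap at }u&\eta_v&-1-\eta_v
\end{array}
\qquad\text{where }
\eta_v=\begin{cases}0&\text{if }v<u-1,\\2&\text{if }v\in\{u-1,u\},\\4&\text{if }v>u.\end{cases}
\]
We denote this weighting by $\omega$.
We let $S$ be the set of vertices $y_v$ of cell $1$, and $T$ the set of vertices $y_v$ of cell $N$.
\end{definition}

\section{Traversing a cell}\label{sec:cell}

Let $C$ be a dicycle in a channel, and fix a cell that does not contain all of $C$.
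Then $C$ meets the cell in disjoint paths from entries to exits.
Such a path is \emph{forward} if it goes from a left port to a right port, and \emph{backward} if it goes from a right port to a left port.
We say that $C$ \emph{traverses} the cell if there is a forward or a backward path.
On each side of the cell, we pair every entry on $C$ with the next exit \emph{of that side} along $C$.
We call these pairs the \emph{arcs} of $C$ on that side.

\begin{lemma}\label{lem:cell}
A dicycle that is contained in a cell has exactly one vertex $y_v$.
For any other dicycle $C$ and any cell, the following hold.
\begin{enumerate}
\item On each side, the arcs of $C$ follow the bracket rule, with the entries as opening elements.
\item If $C$ traverses the cell, then there is exactly one forward and one backward path.
On each side their two ends form a long arc, which we call the \emph{through arc}.
\item The number of vertices $y_v$ of the cell on $C$ equals the total number of long arcs on the two sides, minus one if $C$ traverses the cell.
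\item Suppose the forward path goes from $s_a$ to $t_{a'}$ and the backward path goes from $s'_{c'}$ to $t'_c$.
If the forward path contains no pinch vertex, then $a=a'=c=c'$ and lane $a$ is not pinched.
Otherwise $a'\leq c'\leq c\leq a$ and lane $a$ is pinched.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be any dicycle.
The vertices $x_v$ and $y_v$ of the cell separate the channel into a left and a right part.
These are passed from left to right at the $x_v$, and from right to left at the $y_v$.
So $C$ contains the same number $n$ of vertices of both kinds.
Call them $X_1,\dots,X_n$ in order of \emph{increasing} row, and $Y_1,\dots,Y_n$ in order of \emph{decreasing} column.
If $C$ contains a pinch vertex, this vertex is $X_1$.
In the left half we then identify it with the vertex $x_v$ of the row by which $C$ arrives, and in the right half with that of the row by which $C$ leaves.

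In the left half, $C$ forms disjoint paths that start at entries or at the $Y_i$ and end at exits or at the $X_i$.
By planarity, the ends of two such paths do not interlace in the order \eqref{eq:boundary}.
A path from $y_c$ to $x_a$ cuts off a boundary segment that contains all later columns, all earlier rows, and no port.
It follows that, for some $p\in[0,n]$, the paths without a port are exactly paths from $Y_i$ to $X_i$ for $i\leq p$.
By symmetry there is $p'\in[0,n]$ such that the paths without a port in the right half are exactly paths from $X_i$ to $Y_i$ for $i>p'$.

If $p>p'$, the two paths with index $p$ form a dicycle.
This dicycle is $C$, so $C$ lies in the cell and $n=1$.
Conversely, if $C$ lies in the cell, then it uses no port, and $n\geq1$ because both halves are acyclic.
So $p=n>0=p'$.
This proves the first sentence, and from now on $p\leq p'$.

For each $i>p$, the left half contains a path of $C$ from some $s_{a(i)}$ to $X_i$ and a path of $C$ from $Y_i$ to some $t'_{c(i)}$.
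As ends do not interlace,
\begin{equation}\label{eq:nested}
t'_{c(n)}<\dots<t'_{c(p+1)}<s_{a(p+1)}<\dots<s_{a(n)}.
\end{equation}
All other left ports on $C$ are ends of paths in the left half from an entry to an exit.
By \eqref{eq:monotone}, the exit comes later in the order.
These pairs do not interlace, and none of them encloses a port from \eqref{eq:nested}.
Hence they are the short arcs of the bracket rule, and the long arcs are the pairs $\{t'_{c(i)},s_{a(i)}\}$ with $i>p$.
Symmetrically, for $i\leq p'$ the right half contains paths from $X_i$ to some $t_{a'(i)}$ and from some $s'_{c'(i)}$ to $Y_i$.
The pairs $\{t_{a'(i)},s'_{c'(i)}\}$ are the long arcs of the bracket rule on the right.

If $i>p'$, then $C$ runs from $s_{a(i)}$ through $X_i$ and $Y_i$ to $t'_{c(i)}$.
If $i\leq p$, it runs from $s'_{c'(i)}$ through $Y_i$ and $X_i$ to $t_{a'(i)}$.
Each index in $[p+1,p']$ gives one forward path through $X_i$ and one backward path through $Y_i$, and there are no others.

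Let $i,j\in[p+1,p']$, and let $\kappa$ be the column of $Y_j$.
Let $\rho^-$ and $\rho^+$ be the rows by which $C$ enters and leaves $X_i$.
By \eqref{eq:monotone}, \eqref{eq:nested}, and their counterparts in the right half,
\begin{equation}\label{eq:chain}
\rho^+\leq a'(i)\leq c'(j)\leq\kappa\leq c(j)\leq a(i)\leq\rho^- .
\end{equation}
If $X_i$ is not a pinch vertex, then $\rho^-=\rho^+$ and all these numbers are equal, so $i$ determines $j$.
At most one $X_i$ is a pinch vertex, and therefore $p'\leq p+1$.

If $p'=p+1$, then after following the forward path, $C$ can return to the left ports only along the backward path, and likewise with the sides exchanged.
This completes the proofs of i) and ii).
Item iv) is \eqref{eq:chain} with $i=j=p'$.
Finally, the two sides have $n-p$ and $p'$ long arcs, which gives iii).
\end{proof}

\section{Weighing a dicycle}\label{sec:weigh}

Let $C$ be a dicycle that uses junction $h$.
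The \emph{left order} of the junction edges is the order of their ends in cell $h$.
The \emph{right order} is the reverse of the order of their ends in cell $h+1$.
In both orders, the forward edge of each state is immediately followed by its backward edge.
For a plain junction the two orders coincide.

We regard the arcs of $C$ at these ports as pairs of junction edges, and call them the \emph{left arcs} and the \emph{right arcs}.
By Lemma~\ref{lem:cell} and Observation~\ref{obs:brackets}~ii), they follow the bracket rule in the left and the right order respectively.
In both cases the backward edges are the opening elements.
Along $C$, the junction edge after a forward edge is its partner on the right, and the junction edge after a backward edge is its partner on the left.
Since $C$ is a single dicycle, this gives the following fact.
\begin{itemize}
\item[($*$)] If two edges are paired on both sides, then they are the only edges of $C$ in the junction.
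\end{itemize}

Let $w_h$ be the total weight of the edges of $C$ in junction $h$, plus twice the number of long arcs on its two sides.
The junctions used by $C$ form an interval $[i,j]$, and $C$ traverses exactly the cells $i+1,\dots,j$.
So Lemma~\ref{lem:cell}~iii) gives
\begin{equation}\label{eq:sum}
\omega(C)=\sum_{h=i}^{j}w_h-2(j-i).
\end{equation}

\begin{lemma}\label{lem:plain}
If junction $h$ is plain, then $C$ uses exactly two of its edges.
Either both arcs are short and $w_h\in\{-3,-1\}$, or both are long and $w_h=2+(-1)^h$.
The second case holds whenever there is a through arc on some side.
\end{lemma}
\begin{proof}
Among the edges of $C$, some backward edge is immediately followed by a forward edge in the common cyclic order.
These two are paired on both sides, so ($*$) applies.
The rest follows from the definition of $\omega$ and the fact that through arcs are long.
\end{proof}

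\begin{lemma}\label{lem:swap}
If junction $h$ is a swap, then $w_h\in\{-1,1,2,3\}$.
If there is a through arc on some side, then $w_h\in\{2,3\}$.
If there are through arcs on both sides, then $w_h=3$ and $C$ uses exactly the two edges of one state.
\end{lemma}
\begin{proof}
Both adjacent cells are unpinched.
So by Lemma~\ref{lem:cell}~iv), a through arc consists of the two edges of one state.

Let the junction be a swap at $u$.
Call the four edges of the two exchanged states \emph{special}, and the other edges \emph{ordinary}.
The special edges appear as $f,b,f^*,b^*$ in the left order and as $f^*,b^*,f,b$ in the right order, where $f,f^*$ are forward and $b,b^*$ are backward.
Otherwise the two orders agree.

In both orders, move the edges of the lanes $v>u$ of cell $h$ to the front, so that the special edges come last.
From now on, short and long refer to the new orders.
Through arcs are still long.
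By Observation~\ref{obs:brackets}~iv), the change in the number of long arcs is cancelled exactly by the weights $\pm\eta_v=\pm4$ of the moved edges.
Suppose $C$ uses $\mu$ ordinary forward, $\nu$ ordinary backward, $\varphi$ special forward, and $\psi$ special backward edges.
Then $\mu+\varphi=\nu+\psi$ and
\begin{equation}\label{eq:local}
w_h=2\cdot(\text{number of long arcs})-(\nu+\psi)+2(\varphi-\psi).
\end{equation}

If $\varphi=\psi=0$, then as in Lemma~\ref{lem:plain} there are only two edges.
Either both arcs are short and $w_h=-1$, or both are long and $w_h=3$.
All claims follow, so assume that $C$ uses a special edge.

By ($*$), no ordinary backward edge of $C$ is immediately followed by an ordinary forward edge of $C$.
So in both orders the edges of $C$ are $\mu$ forward edges, then $\nu$ backward edges, and then the special edges.
Consider only the special edges of $C$.
Let $d^-$ be the largest excess of forward over backward edges in an initial segment of them in the left order, and define $d^+$ in the same way for the right order.
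By Observation~\ref{obs:brackets}~i), the two sides have $\mu+(d^--\nu)_+$ and $\mu+(d^+-\nu)_+$ long arcs.
Substituting into \eqref{eq:local} gives
\[
w_h=3\nu+\psi-2\varphi+2(d^--\nu)_++2(d^+-\nu)_+ .
\]

We have $\nu\geq\varphi-\psi$, because $\mu\geq0$.
We also have $\nu\leq\max\{d^-,d^+\}$.
Indeed, otherwise the first ordinary backward edge would lie in no short arc on either side.
It would then be paired with the last ordinary forward edge on both sides, contrary to ($*$).
This leaves the following possibilities.
The second column lists $d^-$ and $d^+$ in either order, and the last two columns are to be read in parallel.
\[
\begin{array}{l|c|c|c}
\text{special edges of $C$}&d^-,d^+&\nu&w_h\\\hline
\text{one forward}&1,1&1&1\\
\text{one backward}&0,0&0&1\\
\text{two forward}&2,2&2&2\\
\text{two backward}&0,0&0&2\\
\text{one of each, same state}&1,1&0\text{ or }1&3\text{ or }2\\
\text{one of each, different states}&0,1&0\text{ or }1&1\text{ or }2\\
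\text{two forward, one backward}&1,2&1\text{ or }2&2\text{ or }3\\
\text{one forward, two backward}&0,1&0\text{ or }1&2\text{ or }3\\
\text{all four}&1,1&0\text{ or }1&2\text{ or }1
\end{array}
\]
This proves the first claim.

Suppose $\nu$ equals the value $d^\pm$ of some side.
Then on that side all ordinary backward edges and all special forward edges lie in short arcs.
So every long arc there joins an ordinary edge to a special edge, and is not a through arc.

Of the four cases with $w_h=1$, three have $\nu=d^-=d^+$.
In the fourth, $C$ uses just two edges, and they belong to different states.
So none of these cases has a through arc, which proves the second claim.

Through arcs on both sides require $\nu\notin\{d^-,d^+\}$.
By the table, $\nu=0$, and $C$ uses either the two edges of one state or all four special edges.
In the first case $w_h=3$.
In the second case the only long left arc is $\{f,b^*\}$, which is not a through arc.
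\end{proof}

\begin{proposition}\label{prop:weights}
Every channel satisfies Theorem~\ref{thm:construction}~i).
A dicycle meets both $S$ and $T$ if and only if it uses all junctions.
\end{proposition}
\begin{proof}
A dicycle inside a cell has exactly one vertex $y_v$ and weight $2$.
So let $C$ use the junctions in $[i,j]$.
Junctions $1$ and $N-1$ are odd and hence plain.
By Lemma~\ref{lem:cell}~iii) and Lemma~\ref{lem:plain}, $C$ has at most one vertex in $S$, and it has one exactly if $i=1$ and the two arcs at junction $1$ are long.
The same holds for $T$ and junction $N-1$.

If $i=j$, then $\omega(C)=w_i\in\{-3,-1,1,2,3\}$.
Here $C$ meets at most one of $S$ and $T$, and if it meets one of them, then $w_i=1$.

Now let $i<j$.
Junctions $i$ and $j$ have a through arc on one side, and the junctions between them have through arcs on both sides.
In particular, $C$ meets $S$ exactly if $i=1$, and it meets $T$ exactly if $j=N-1$.
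By Lemmas~\ref{lem:plain} and~\ref{lem:swap}, we have $w_h=2+(-1)^h-\varepsilon_h$, where $\varepsilon_h\in\{0,1\}$, and $\varepsilon_h=0$ unless $h$ is even and $h\in\{i,j\}$.
So \eqref{eq:sum} becomes
\[
\omega(C)=2+\sum_{h=i}^j(-1)^h-\varepsilon_i-\varepsilon_j .
\]
This equals $1$ if $i$ and $j$ are both odd.
It lies in $\{1,2\}$ if exactly one of them is odd, and in $\{1,2,3\}$ if both are even.
Since $1$ and $N-1$ are odd, the proposition follows.
\end{proof}

\section{Counting in a channel}\label{sec:count}

Call a dicycle \emph{spanning} if it meets both $S$ and $T$.

\begin{lemma}\label{lem:run}
Let $C$ be a spanning dicycle.
For each $h\in[2,N-2]$ there is a state $\sigma_h$ such that the edges of $C$ in junction $h$ are exactly the two edges of $\sigma_h$.
Moreover, the following hold for $h\in[3,N-2]$.
\begin{enumerate}
\item If the lane of $\sigma_{h-1}$ in cell $h$ is not pinched, then $\sigma_h=\sigma_{h-1}$.
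\item If it is pinched, then $C$ contains the pinch vertex, and in cell $h$ the lane of $\sigma_h$ is at most the lane of $\sigma_{h-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:weights}, junction $h$ has through arcs on both sides.
If it is a swap, the first claim is part of Lemma~\ref{lem:swap}.
If it is plain, then $C$ uses only two of its edges, and they form the through arc of an adjacent unpinched cell.
So they belong to one state by Lemma~\ref{lem:cell}~iv).
Items i) and ii) are Lemma~\ref{lem:cell}~iv) with $a=c$ and $a'=c'$.
\end{proof}

We describe our channel by a sequence of instructions of two types.
\begin{itemize}
\item \emph{Pinch} a given list of states, of length in $[2,q-1]$.
This means that the lanes $1,2,\dots$ of some cell belong to these states, in the order listed, and that exactly these lanes are pinched.
\item \emph{Block} a given set of states.
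This means that their edges are deleted from some junction in $[2,N-2]$.
\end{itemize}
By Lemma~\ref{lem:run}, at a pinch the state of a spanning dicycle can change only from a member of the list to an earlier member.
At a block its state is not in the blocked set.

\begin{lemma}\label{lem:compile}
Any sequence of $M\geq1$ instructions is realised, from left to right, by a channel with $\mathcal{O}(Mq^2)$ cells and no other pinches or deletions.
The assignments of states to lanes in the first and the last cell may be prescribed.
\end{lemma}
\begin{proof}
Start with four cells joined by plain junctions.
We extend the channel by two cells at a time, so its last cell always has an even number.
Appending a swap and then a plain junction exchanges two neighbours in the order of the states.
So any order can be reached with $\mathcal{O}(q^2)$ new cells.

For a pinch, reach an order that begins with the given list, pinch the last cell, and append two plain junctions.
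For a block, append two plain junctions and delete the required edges from the first of them.
At the end, reach the prescribed order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
For every \emph{level} $d\in[0,k]$ and every \emph{copy} $r\in[3k+1]$ we take a \emph{main state} $\mathsf{m}(d,r)$ and a \emph{bypass state} $\mathsf{b}(d,r)$.
So $q=2(k+1)(3k+1)$.
The instructions form $k^2+1$ \emph{rounds}, and round $i$ consists of four steps.
\begin{enumerate}[label=\arabic*)]
\item For each $r$ and each $d<k$, pinch the list $\mathsf{b}(d,r),\ \mathsf{m}(d,r)$.
\item Pinch the list of all main states, sorted by non-increasing level.
Call the pinch vertex $z_i$.
\item For each $r$ and each $d<k$, pinch the list $\mathsf{m}(d+1,r),\ \mathsf{b}(d,r)$.
\item Block all bypass states.
\end{enumerate}
Let $D$ be the channel given by Lemma~\ref{lem:compile}, where lanes $1$ and $q$ of the first and the last cell belong to bypass states.
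Let $Z=\{z_1,\dots,z_{k^2+1}\}$.
There are $\mathcal{O}(k^4)$ instructions, and hence $\mathcal{O}(k^8)$ cells, each with $\mathcal{O}(k^4)$ vertices and edges.
Item i) is Proposition~\ref{prop:weights}.

\medskip
\noindent\textbf{Proof of ii).}
Follow the states of a spanning dicycle $C$ from left to right.
In each of our lists the levels are non-increasing, so by Lemma~\ref{lem:run} the level of the state never decreases.

Suppose $z_i\notin V(C)$.
Then $C$ is in a bypass state at step 2) of round $i$, and in a main state at step 4).
So during step 3) it changes from some $\mathsf{b}(d,r)$ to $\mathsf{m}(d+1,r)$, and its level increases.
As all levels lie in $[0,k]$, this happens in at most $k$ rounds.

\medskip
\noindent\textbf{Proof of iii).}
For $v\in[2,q-1]$, call $(v-1,v+1)$ the \emph{connector} of lane $v$ in cell $1$.
Call $(v+1,v-1)$ the connector of lane $v$ in cell $N$.
For each copy $r$, let $U_r$ consist of all vertices outside $Z$ that lie on a lane of a state of copy $r$, in any cell, or are the connector of such a lane.

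A vertex $(a,c)$ lies on two lanes and is the connector of at most one.
Every other vertex outside $Z$ lies only on lanes of a single copy.
So each vertex belongs to at most three of the sets $U_r$.
Given $W$ with $|W|\leq k$, we can therefore choose $r$ with $U_r\cap W=\emptyset$.

We now choose a state for each junction, starting with $\mathsf{m}(0,r)$.
In a round $i$ with $z_i\notin W$ we keep the current state $\mathsf{m}(d,r)$.
In a round $i$ with $z_i\in W$ we change to $\mathsf{b}(d,r)$ in step 1), and to $\mathsf{m}(d+1,r)$ in step 3).
There are at most $k$ rounds of the second kind, so $d<k$ in each of them.
Every round ends in a main state, so the edges of the chosen states are never deleted.
Take these edges, and join them inside the cells as follows.
\begin{itemize}
\item In a cell of $[2,N-1]$ where the state does not change, take the row and the column of its lane.
\item In a cell where the state changes, it changes from lane $2$ to lane $1$, and these two lanes are pinched.
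Take the disjoint paths
\[
s_2,(2,3),\dots,(2,q),z,t_1
\qquad\text{and}\qquad
s'_1,(2,1),\dots,(q,1),(q,2),y_2,(1,2),t'_2,
\]
where $z$ is the pinch vertex.
\item In cell $1$ the state has a lane $v\in[2,q-1]$.
Follow column $v$ from $s'_v$ to $(v-1,v)$, pass through the connector to $(v,v+1)$, and follow row $v$ to $t_v$.
\item In cell $N$ the state again has a lane $v\in[2,q-1]$.
Follow row $v$ from $s_v$ to $(v,v-1)$, pass through the connector to $(v+1,v)$, and follow column $v$ to $t'_v$.
\end{itemize}
Together these paths form a spanning dicycle.
All its vertices lie in $U_r\cup(Z\setminus W)$, so it avoids $W$.
\end{proof}

\section{Sets of non-zero residues}\label{sec:sets}

The positive half of Theorem~\ref{thm:sets} is a routine region-growing argument in the style of \cite{Sey,ENSS}.
We include it for completeness.

\begin{lemma}\label{lem:region}
Let $H$ be a subgroup of $\Z_m$, and call a dicycle \emph{bad} if its length modulo $m$ is not in $H$.
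If the bad dicycles of a digraph $D$ have a fractional cover $\lambda$ of total weight $K$, then at most $20K+70K^2$ vertices suffice to meet them all.
\end{lemma}
\begin{proof}
Delete the at most $20K$ vertices of weight at least $\frac1{20}$.
For digraphs without such vertices we prove the bound $70K^2$ by induction on the number of vertices.
We may assume that $D$ is strongly connected and has a bad dicycle.
Let $\delta(u,v)$ be the least weight of a path from $u$ to $v$, counting both ends.

Suppose that $\delta(u,v)<\frac12$ for all $u,v$.
Fix a vertex $r$.
For each $v$, choose a path $P_v$ from $r$ to $v$ and a path $Q_v$ from $v$ to $r$, both of weight less than $\frac12$.
For every edge $(u,v)$, the closed walks $P_vQ_v$ and $P_u(u,v)Q_v$ have weight less than $1$, so they split into dicycles that are not bad.
Hence the lengths satisfy $|P_u|+1-|P_v|\in H$.
Summing along a dicycle shows that no dicycle is bad, a contradiction.

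So let $\delta(u,v)\geq\frac12$.
For real $\theta$ with $\frac15\leq\theta\leq\frac3{10}$, let $R_\theta$ be the set of vertices $w$ with $\delta(u,w)-\lambda(w)\leq\theta<\delta(u,w)$.
By averaging, some $\theta$ has $|R_\theta|\leq10K$.
The remaining vertices split into those with $\delta(u,w)\leq\theta$ and those with $\delta(u,w)-\lambda(w)>\theta$.
No edge leads from the first class to the second.
A lightest path from $u$ to $v$ has weight at least $\frac3{20}$ in each class.
So every strong component of $D-R_\theta$ has weight at most $K-\frac3{20}$.
By induction, $10K+70K(K-\frac3{20})\leq70K^2$ vertices suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
If $\Z_m\setminus A$ is a subgroup, apply Lemma~\ref{lem:region}.
Otherwise this finite set contains $0$ but is not closed under addition.
So there are $\alpha,\beta\notin A$ with $\alpha+\beta\in A$.
Use the labels of Section~\ref{sec:deduce} with $g=0$.
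Then \eqref{eq:values} equals $\{0,\alpha,\beta\}$, so the dicycles with value in $A$ are exactly those that meet both $S$ and $T$.
As in the proof of Theorem~\ref{thm:main}, for every $k$ we obtain a digraph with $\tau^*\leq2$ and $\tau>k$.
\end{proof}

\end{document}
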